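# A histogram proof that sampling is a Wasserstein isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobbia, Dombry and Varron proved that the second-order Wasserstein distance between the laws of two empirical measures equals the Wasserstein distance between the sampled distributions. We prove this directly from the definition, in half a page. The key observation is that a sample of size $n$ has only countably many possible histograms, so countably many couplings suffice. The proof uses no duality, measurable selection, matching theorem or compactness. It also covers $p=\infty$, incomplete spaces and distributions without moments.

## 1. The theorem and its known proofs

Let $(\mathcal X,d)$ be a separable metric space and let $1\le p\le\infty$. Write $\mathcal L(\cdot)$ for the law of a random element and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. For Borel probability measures $\mu,\nu$ on $\mathcal X$, put
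$$W_p(\mu,\nu)=\inf\{\|d(X,Y)\|_p : X\sim\mu,\ Y\sim\nu\}.$$
Such a pair $(X,Y)$, or its joint law, is a *coupling* of $\mu$ and $\nu$. The Wasserstein space $\mathcal W_p$ consists of the measures at finite distance from a Dirac mass. For two laws $\mathcal P,\mathcal Q$ on $\mathcal W_p$, the second-order distance is
$$W_p^{(2)}(\mathcal P,\mathcal Q)=\inf\{\|W_p(M,N)\|_p : M\sim\mathcal P,\ N\sim\mathcal Q\}.$$

**Theorem 1.** *Let $P,Q$ be Borel probability measures on a separable metric space, let $1\le p\le\infty$, and let $n\ge1$. Let $X_1,\dots,X_n$ be i.i.d. with law $P$, let $Y_1,\dots,Y_n$ be i.i.d. with law $Q$, and put*
$$P_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad Q_n=\frac1n\sum_{i=1}^n\delta_{Y_i}.$$
*Then, as an identity in $[0,\infty]$,*
$$W_p^{(2)}\big(\mathcal L(P_n),\mathcal L(Q_n)\big)=W_p(P,Q).$$

For complete $\mathcal X$, finite $p$ and $P,Q\in\mathcal W_p$, this is the main theorem of Bobbia, Dombry and Varron [1, Theorem 2.3]. Their coupling method in extreme value theory is built on it.

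### Previous proofs

The inequality "$\le$" is easy. The content of the theorem is that every coupling $(M,N)$ of $\mathcal L(P_n)$ and $\mathcal L(Q_n)$ satisfies
$$W_p(P,Q)\le\|W_p(M,N)\|_p. \tag{1}$$
I know of three routes to this inequality.

* **Duality.** The proof in [1] integrates nearly optimal Kantorovich potentials against the empirical measures. It rests on the Kantorovich duality theorem [9, Theorem 5.10]. Catalano and Lavenant [3, Theorem 3.5 and Corollary 3.6] also use duality. They treat $p=1$ on bounded Polish spaces and allow random weights.

* **Averaging optimal couplings.** Choose an optimal coupling of $M(\omega)$ and $N(\omega)$ for every outcome $\omega$, and take the expectation. This needs the existence of optimal couplings and a choice that is measurable in $\omega$ [9, Theorem 4.1 and Corollary 5.22]. The resulting inequality is the convexity of the transport cost [9, Theorem 4.8]. See also Nguyen [8, Lemma 3.1], who proved the analogue of Theorem 1 for Dirichlet processes.

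* **Matchings.** By the Birkhoff–von Neumann theorem, the distance between two $n$-point empirical measures is a minimum over permutations. One can then lift a coupling of unordered samples to a symmetric coupling of ordered samples. Hauray and Mischler [7, Section 2] prove the resulting identity for exchangeable samples in $\mathbb R^d$, with $p=1$ and a bounded metric. Fritz and Perrone [4] use the same matching formula to build the mean-measure map, for $p=1$, from finite samples.

If duality or convexity is quoted, (1) takes only a few lines. But the convexity theorem already contains (1), and duality is a much deeper result.

### What is new

The contribution is a short proof of (1) that rests on none of these theorems. It replaces the measurable family of optimal couplings by one nearly optimal coupling for each pair of histograms. Its only tools are countable sums, conditioning on events of positive probability, and the triangle inequality for $d$ and in $L^p$.

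The same argument covers every $p\in[1,\infty]$ and needs neither completeness nor moments. The proof in [1] requires $p<\infty$ and completeness; see [1, Remark 2.4].

Two ingredients are borrowed. The upper bound is the standard argument, as in [1]. Redrawing a point within its cell is a familiar device, a form of the block approximation of [2, Definition 2.9].

## 2. Proof of Theorem 1

**Upper bound.** Take any coupling $(X,Y)$ of $P$ and $Q$, and realize the two samples as independent copies $(X_i,Y_i)$ of it. The measure $\frac1n\sum_i\delta_{(X_i,Y_i)}$ couples $P_n$ and $Q_n$. So for $p<\infty$,
$$\mathbb E\,W_p(P_n,Q_n)^p\le\mathbb E\,\frac1n\sum_i d(X_i,Y_i)^p=\mathbb E\,d(X,Y)^p.$$
For $p=\infty$, we have $W_\infty(P_n,Q_n)\le\max_i d(X_i,Y_i)\le\|d(X,Y)\|_\infty$ almost surely. Take the infimum over $(X,Y)$.

**Lower bound.** Let $(M,N)$ be any coupling of $\mathcal L(P_n)$ and $\mathcal L(Q_n)$. Put $D=W_p(M,N)$ and fix $\varepsilon>0$. By separability, partition $\mathcal X$ into countably many Borel cells $A_j$ of diameter at most $\varepsilon$.

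*Step 1: group the outcomes by histogram.* Almost surely, the numbers $nM(A_j)$ are nonnegative integers with sum $n$, and so are the numbers $nN(A_j)$. There are only countably many such sequences. Hence, up to a null set, the probability space splits into countably many events $E_h$ of positive probability, on each of which all the masses $M(A_j)$ and $N(A_j)$ are constant.

*Step 2: mix one coupling from each group.* For each $h$, choose an outcome $\omega_h\in E_h$ and a coupling $\pi_h$ of $M(\omega_h)$ and $N(\omega_h)$ such that
$$c_h:=\|d\|_{L^p(\pi_h)}\le\inf_{E_h}D+\varepsilon.$$
Let $(X,Y)$ have law $\sum_h\mathbb P(E_h)\,\pi_h$. Then
$$\|d(X,Y)\|_p=\Big\|\sum_h c_h\mathbf 1_{E_h}\Big\|_p\le\|D\|_p+\varepsilon.$$
Since $M(A_j)$ is constant on each $E_h$,
$$\mathbb P(X\in A_j)=\sum_h\mathbb P(E_h)\,M(\omega_h)(A_j)=\mathbb E\,M(A_j)=P(A_j).$$
Likewise $\mathbb P(Y\in A_j)=Q(A_j)$.

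*Step 3: redraw within the cells.* If $X$ falls in $A_j$, draw $X'$ from $P(\,\cdot\mid A_j)$. Cells with $P(A_j)=0$ almost surely do not occur. The law of $X'$ is $\sum_jP(A_j)P(\,\cdot\mid A_j)=P$, and $d(X,X')\le\varepsilon$. In the same way, draw $Y'\sim Q$ with $d(Y,Y')\le\varepsilon$. Then
$$W_p(P,Q)\le\|d(X',Y')\|_p\le\|d(X,Y)\|_p+2\varepsilon\le\|D\|_p+3\varepsilon.$$
Letting $\varepsilon\to0$ gives (1). Take the infimum over $(M,N)$. $\qquad\blacksquare$

### A note on the definitions

The following routine facts make the objects above well defined. The first two are implicit in [1] as well.

* The map $(x_i)\mapsto\frac1n\sum_i\delta_{x_i}$ is continuous from $\mathcal X^n$ to $\mathcal W_p$, by the coupling used in the upper bound. So $P_n$ and $Q_n$ are random elements of a closed separable subset of $\mathcal W_p$, and $D$ is a random variable after a null set is discarded.
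* The map $\mu\mapsto\mu(A)$ is Borel on $\mathcal W_p$. For nonempty closed $A$, it is the limit as $k\to\infty$ of the Lipschitz maps $\mu\mapsto\int(1-k\,d(x,A))_+\,\mu(dx)$. The $\pi$–$\lambda$ theorem extends this to all Borel sets.
* That $W_p$ is a metric is standard for complete separable spaces [5]. It remains a metric without completeness, because passing to the completion does not change $W_p$. Indeed, Step 3 turns a coupling in the completion into a coupling in $\mathcal X$ at an extra cost of at most $2\varepsilon$.

## 3. Consequences

The proof of the main theorem is now complete. This section recovers its two companion statements in [1].

### Random weights

The next statement is [1, Remark 2.5]. It includes random sample sizes, bootstrap weights and Dirichlet processes.

**Corollary 2.** *Let $\mathcal X$ be complete and separable, let $p<\infty$, and let $P,Q\in\mathcal W_p$. Let $(X_i)_{i\ge1}$ and $(Y_i)_{i\ge1}$ be i.i.d. sequences with laws $P$ and $Q$. Let $(w_i)_{i\ge1}$ be nonnegative random weights with sum $1$, independent of these sequences. Then*
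$$W_p^{(2)}\Big(\mathcal L\big(\textstyle\sum_i w_i\delta_{X_i}\big),\ \mathcal L\big(\sum_i w_i\delta_{Y_i}\big)\Big)=W_p(P,Q).$$

*Proof.* The upper bound in Section 2 holds with $w_i$ in place of $1/n$. The lower bound used only that $nM$ and $nN$ are integer-valued and that $M$ and $N$ have means $P$ and $Q$. So the identity holds whenever all weights are multiples of $1/m$ for a fixed integer $m$.

In general, round each $w_i$ with $i\ge2$ down to a multiple of $1/m$, and give the surplus to $w_1$. This changes $M=\sum_iw_i\delta_{X_i}$ into a measure $M_m$ by moving mass at most $\min(w_i,1/m)$ from $X_i$ to $X_1$. By independence and dominated convergence,
$$\mathbb E\,W_p(M,M_m)^p\le\mathbb E\,d(X_1,X_2)^p\cdot\mathbb E\sum_{i\ge2}\min(w_i,1/m)\longrightarrow0.$$
The same holds for the second sample. The triangle inequality for $W_p^{(2)}$ carries the identity to the limit. $\blacksquare$

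### Peaks over a threshold

Let $F$ be a distribution function and put $U(t)=F^{\leftarrow}(1-1/t)$. Let $Z,Z_1,Z_2,\dots$ be i.i.d. with $\mathbb P(Z>z)=1/z$ for $z\ge1$, so that $X_i=U(Z_i)$ has distribution $F$. Write $X_{i,n}$ and $Z_{i,n}$ for the increasing order statistics.

Fix $\gamma>0$ and $p<\infty$, and give $[1,\infty)$ the metric $|\log x-\log y|$. For $1\le k<n$, put
$$\Pi_{n,k}=\frac1k\sum_{i=1}^k\delta_{X_{n+1-i,n}/X_{n-k,n}},$$
and let $\Pi_k^*$ be the empirical measure of $k$ independent copies of the Pareto variable $Z^\gamma$. When $U(t)>0$, define
$$\Delta_{n,k}(t)=W_p^{(2)}\big(\mathcal L(\Pi_{n,k}\mid Z_{n-k,n}=t),\mathcal L(\Pi_k^*)\big),\qquad A_p(t)=\Big\|\log\frac{U(tZ)}{Z^\gamma U(t)}\Big\|_p.$$
Put $h_\rho(z)=(z^\rho-1)/\rho$, with $h_0=\log$. The usual second-order condition is
$$\lim_{t\to\infty}\frac{U(tz)/U(t)-z^\gamma}{A(t)}=z^\gamma h_\rho(z),\qquad z>0. \tag{2}$$
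Here $A(t)\to0$, $A$ has eventually constant sign, and $|A|$ is regularly varying with index $\rho\le0$.

The next statement is [1, Theorem 3.3], with two misprints corrected: the numerator in (2), and the absolute value in (iii).

**Corollary 3.**

*(i) If $U(t)>0$, then $\Delta_{n,k}(t)=A_p(t)$.*

*(ii) Suppose that $F$ is in the max-domain of attraction with index $\gamma$, that is, $U$ is eventually positive and regularly varying with index $\gamma$. If $k\to\infty$ and $k/n\to0$, then $\Delta_{n,k}(Z_{n-k,n})\to0$ in probability.*

*(iii) If (2) also holds, then $\Delta_{n,k}(Z_{n-k,n})=\|h_\rho(Z)\|_p\,|A(n/k)|\,(1+o_P(1))$.*

*Proof.* We follow the deduction in [1].

(i) Given $Z_{n-k,n}=t$, the top $k$ of the $Z_i$ are distributed as the order statistics of $k$ independent copies of $tZ$. So $\Pi_{n,k}$ is conditionally the empirical measure of $k$ independent copies of $U(tZ)/U(t)$. By Theorem 1, $\Delta_{n,k}(t)$ is the $W_p$ distance on $\mathbb R$ between the laws of $\log(U(tZ)/U(t))$ and $\gamma\log Z$. Both variables are nondecreasing functions of $Z$, and the monotone coupling is optimal on the line. So this distance is $A_p(t)$.

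(ii) The variable $1/Z_{n-k,n}$ is the $(k+1)$-th smallest of $n$ independent uniform variables. It has mean $(k+1)/(n+1)$ and variance at most $(k+1)/(n+1)^2$. Hence
$$kZ_{n-k,n}/n\to1\quad\text{in probability}. \tag{3}$$
In particular, $U(Z_{n-k,n})>0$ with probability tending to one. Potter's bounds [6, Proposition B.1.9] give, for each $\varepsilon>0$ and all large $t$,
$$\Big|\log\frac{U(tz)}{z^\gamma U(t)}\Big|\le\varepsilon(1+\log z),\qquad z\ge1.$$
So $A_p(t)\to0$, and the claim follows from (i) and (3).

(iii) For large $t$, put $g(t)=\pm\log(t^{-\gamma}U(t))$, with the eventual sign of $A$. By (2), $(g(tz)-g(t))/|A(t)|\to h_\rho(z)$ for all $z>0$. For a measurable function with this property, Drees's inequality [6, Theorem B.2.18] provides $a_0\sim|A|$ such that, for any $\varepsilon,\delta>0$ and all large $t$,
$$\Big|\frac{g(tz)-g(t)}{a_0(t)}-h_\rho(z)\Big|\le\varepsilon z^{\rho+\delta},\qquad z\ge1.$$
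Choose $\delta<1/p$, so that $\|Z^{\rho+\delta}\|_p<\infty$. Taking $L^p$ norms gives $A_p(t)\sim\|h_\rho(Z)\|_p\,|A(t)|$.

Finally, $|A(ts)|/|A(t)|\to s^\rho$ locally uniformly in $s>0$, by the uniform convergence theorem for regularly varying functions [6, Appendix B.1]. With (3), this gives $|A(Z_{n-k,n})|/|A(n/k)|\to1$ in probability. $\blacksquare$
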